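\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Convergence of the $q=4$ random-cluster model to CLE(4)
by the method of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof that the loops of the critical random-cluster model on
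$\bbZ^2$ with $q=4$ converge to CLE(4). Starting from the Gaussian limit of
the height function, we identify the loops by solving a moment problem for
their Riemann maps. This replaces the theory of local sets, and no tightness
theorem for curves is needed.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The interfaces of critical planar models are expected to converge to
Conformal Loop Ensembles (CLE) \cite{She09,SW12}. This is known for few models,
among them site percolation on the triangular lattice \cite{Smi01,CN06} and the
Ising model \cite{BH19}. The random-cluster model with $q=4$, which represents
the four-state Potts model, recently joined the list. The six-vertex height
function was shown to converge to the Gaussian Free Field (GFF) in the plane
\cite{DKLM26} and then in simply connected domains \cite{ADHLMa}. From this,
Averous, Duminil-Copin, He, Lammers and Manolescu \cite{ADHLMb} deduced
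convergence of the loops to CLE(4). A preprint \cite{OAI26}, which we do not
use, announces the convergence of Dobrushin interfaces and of full-plane loops
for $1\le q\le4$.

The deduction in \cite{ADHLMb} is in the spirit of \cite{DLQ25}. One extracts a
limit of the curves, shows that its gasket is a thin local set of the GFF, and
invokes the classification of two-valued local sets by Aru, Sep\'ulveda and
Werner \cite{ASW19}. That classification rests in turn on unions of local sets
and on the boundary behaviour of SLE(4) level lines.

We start from the same convergence of the height function and take a more
elementary route. Conditioning on the outermost loops gives a linear equation
for the law of the domains that they enclose. Its derivatives determine all
joint moments of the Taylor coefficients of the Riemann maps, so it has only
one solution. The tools are Koebe's estimates and the invertibility of a matrix
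close to the identity.

This argument has several precedents. Its case of order zero is the computation
of the conformal radius of CLE(4) \cite{SSW09,ASW19}. Moments of Riemann maps
were used to characterize conformal restriction measures on loops by Chavez and
Pickrell \cite{CP14} and by Baverez and Jego \cite{BJ24}. Polynomials in such
coefficients and exponentials of the GFF also appear as SLE martingales
\cite{BB03,KM13}. We have not seen them used to identify the loops of a height
function.

\subsection{Definition of the random-cluster model}

Call a finite subgraph $H$ of $\delta\bbZ^2$, or of its dual lattice, a
\emph{discrete domain} if it contains every vertex and edge surrounded by one
of its circuits. This includes the domains of \cite{ADHLMb}. We identify $H$
with the union of its vertices, edges and bounded faces. Let $H^\ext$ be the
union of the dual edges that cross no edge of $H$. This set is connected and
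unbounded.

\begin{definition}
The critical random-cluster measure on $H$ with $q=4$ and free boundary
conditions is the probability measure $\phi_H$ on sets $\omega$ of edges of $H$
given by $\phi_H[\omega]\propto2^{|\omega|}4^{k(\omega)}$, where $k(\omega)$ is
the number of clusters.
\end{definition}

Edges in $\omega$ are \emph{open}, and the duals of all other lattice edges are
\emph{dual-open}. Let $\overline\omega$ be the family of medial loops separating
the clusters of $\omega$ from the dual clusters, drawn as disjoint Jordan
curves. Each loop $\ell$ has an open path along one side and a dual-open path
along the other. It avoids $H^\ext$, and we write $\inn(\ell)$ for its interior.

Euler's formula gives $\phi_H[\omega]\propto2^{\#\overline\omega}$, which
implies the following \emph{Markov property}. Given the outermost loops, the
remaining loops are those of $\phi_{H^*}$, where $H^*$ is the discrete domain
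spanned by the dual vertices inside the outermost loops.

\medbreak
{\em Throughout, $c$ and $C$ denote positive constants that do not depend on
$\delta$, and rectangles are tacitly rounded to the lattice.}

\subsection{Conformal invariance of the random-cluster model at
\texorpdfstring{$q=4$}{q=4}}

For an open set $U\ne\bbC$, write $H_\delta\to U$ if every compact subset of $U$
lies in $H_\delta$ for small $\delta$, and every point of $\partial U$ is a limit
of points outside $H_\delta$. The components of $U$ are then simply connected.
For connected $U$, this is Carath\'eodory convergence, by the kernel theorem
\cite[Theorem~1.8]{Pom92}.

Loops are compared in the uniform distance up to reparametrization. Two
families of loops are \emph{$\eps$-close} if every loop of either family that is
contained in $B(0,1/\eps)$ is within $\eps$ of a loop of the other. Convergence
in law for the Camia--Newman distance means that, under suitable couplings and
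for every $\eps>0$, the families are $\eps$-close with probability tending to
one.

\begin{theorem}[{\cite[Theorem~1.2]{ADHLMb}}]\label{thm:main}
Let $D\ne\bbC$ be a simply connected domain, let $D_\delta\to D$, and let
$\omega_\delta\sim\phi_{D_\delta}$. The loops of $\overline\omega_\delta$
contained in $D$ converge in law, for the Camia--Newman distance, to the nested
CLE(4) in $D$. The whole family $\overline\omega_\delta$ has the same limit
provided that
\begin{equation}\label{eq:H}
\sup\{\dist(x,D):x\in D_\delta,\ |x|\le L\}\longrightarrow0
\qquad\text{for every }L.
\end{equation}
\end{theorem}

The distance in \cite{ADHLMb} is defined on families of loops in the domain, and
the statement makes this explicit. Without \eqref{eq:H}, one cannot keep all
loops: two squares joined by a shrinking corridor converge to the first square,
while the second still carries loops. No regularity or boundedness of $D$ is
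assumed.

Like \cite{ADHLMb}, we take three results as given: the convergence of the
height function, which remains the deep input, the existence of the coupling of
CLE(4) with the GFF, and the Russo--Seymour--Welsh (RSW) estimate. We do not need
locality, thinness, the classification of \cite{ASW19}, or precompactness of
either the curves or the field. Our text is longer than the proof in
\cite{ADHLMb} because it proves the identification instead of quoting it. It
also treats three points left implicit there: interiors that pinch in the limit,
the passage from domains to curves, and loops that stay near $\partial D$.

\section{Proof of Theorem~\ref{thm:main}}

We first recall two ways of building the GFF from loops. We then solve the
moment problem, state four lattice estimates, and conclude.

\subsection{The height function and its scaling limit}

Let $U\neq\bbC$ be open with simply connected components. Let $G_U$ be its
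Green function, normalized by $G_U(x,y)=-\log|x-y|+O(1)$, and equal to zero
unless $x$ and $y$ are in the same component. Koebe's growth and quarter
theorems give
\begin{equation}\label{eq:koebe}
0\le G_U(x,y)\le\log\Big(2+\frac{4\dist(x,\partial U)}{|x-y|}\Big).
\end{equation}
We write $G_U(\varphi,\psi)=\iint G_U(x,y)\varphi(x)\psi(y)$ and
$(h,\varphi)=\int h\varphi$, with no complex conjugation. The GFF in $U$ is the
centred Gaussian field with covariance $G_U$.

Give the loops of $\omega\sim\phi_H$ independent fair signs $\xi_\ell$, and set
\[
h_H:=\pi\sum_{\ell\in\overline\omega}\xi_\ell\one_{\inn(\ell)}.
\]
By the Baxter--Kelland--Wu correspondence \cite{BKW76}, $h_H/\pi$ is the
six-vertex height function with weights $\mathbf a=\mathbf b=1$, $\mathbf c=2$.
We use its convergence in the loop form in which \cite{ADHLMb} quotes it.

\begin{theorem}[{\cite[Theorem~1.4]{ADHLMa}}]\label{thm:gff}
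If $D_\delta\to D$ with $D$ simply connected, then $(h_{D_\delta},\varphi)$
converges in law to $\mathcal N(0,G_D(\varphi,\varphi))$ for every real
$\varphi\in C_c^\infty(D)$.
\end{theorem}

Nested CLE(4) is obtained by sampling the outermost loops and iterating
independently inside each of them. The outermost loops are disjoint Jordan
curves in $D$, and each fixed point is almost surely surrounded by one of them
\cite{SW12}.

\begin{theorem}[Miller--Sheffield; see \cite{ASW19} and {\cite[Section~2.6]{ALS22}}]
\label{thm:ms}
Let $U$ be the union of the interiors of the outermost loops of a CLE(4) in $D$.
Let $\xi$ assign independent fair signs to the components of $U$ and, given
$(U,\xi)$, let $\Gamma_U$ be a GFF in $U$. Then $\pi\xi+\Gamma_U$ is a GFF in $D$.
\end{theorem}

\subsection{A moment problem}

A \emph{signed open set} in $D$ is a random pair $(U,\xi)$ such that $U\subset D$
is open with simply connected components, each fixed point of $D$ is almost
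surely in $U$, and $\xi:U\to\{\pm1\}$ is locally constant. Let $O(z)$ be the
component of $z$. By Theorem~\ref{thm:ms}, CLE(4) solves the equation
\begin{equation}\label{eq:star}
\bbE\exp\big(\pi(\xi,\varphi)+\tfrac12G_U(\varphi,\varphi)\big)
=\exp\big(\tfrac12G_D(\varphi,\varphi)\big),
\qquad\varphi\in C_c^\infty(D;\bbC).
\end{equation}
Since $G_U\le G_D$, both sides are entire on every finite-dimensional space of
test functions. It therefore suffices to check \eqref{eq:star} for real
$\varphi$, or for imaginary $\varphi$.

\begin{proposition}\label{prop:unique}
For distinct $z_1,\dots,z_n\in D$, the law of $(O(z_i),\xi(z_i))_{i\le n}$ is the
same for all signed open sets that solve \eqref{eq:star}.
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.}
Let $O\subset D$ be simply connected, with a marked point that we take as the
origin. Near $0$, write its Riemann map $f:O\to\bbD$ as
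\[
f(x)=\frac xr\exp\Big(-2\sum_{k\ge1}u_kx^k\Big),\qquad r>0,
\]
and set $u_{-k}:=\overline{u_k}$. These numbers determine $O$. The conformal
radius $r$ is at most that of $D$. Since $|f|\le1$ on $B(0,r/4)$, Cauchy's
estimates bound $r^{|k|}u_k$ by a constant depending only on $k$.

Put $e_k(x)=x^k$ and $e_{-k}(x)=\bar x^k$ for $k\ge0$. On any closed disc in $O$
centred at $0$,
\[
G_O(x,y)+\log|x-y|
=\log\big|1-f(x)\overline{f(y)}\big|-\log\Big|\frac{f(x)-f(y)}{x-y}\Big|
=\sum_{j,k\in\bbZ}M_{jk}\,e_j(x)e_k(y).
\]
Taking $y=0$ gives $M_{00}=\log r$ and $M_{k0}=M_{0k}=u_k$. Assign \emph{weight}
$1$ to $1/r$ and weight $|k|$ to $u_k$. Expanding the logarithms shows that, for
$(j,k)\ne(0,0)$, the coefficient $M_{jk}$ is a polynomial in these variables,
homogeneous of weight $|j|+|k|$. In particular, $M_{jk}=O(r^{-|j|-|k|})$.

\smallskip
\emph{Step 2: a spanning family.}
For a finitely supported multi-index $\alpha=(\alpha_k)_{k\ne0}$, let
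$|\alpha|=\sum\alpha_k$ and $w(\alpha)=\sum|k|\alpha_k$. For real $a\ne0$, define
a function of $O$ and of a sign $\xi$ by
\begin{align*}
T_{\alpha,a}&:=\partial_t^\alpha
\exp\Big(\pi a\xi+\tfrac12\sum_{j,k}M_{jk}t_jt_k\Big)
\Big|_{t_0=a,\ t_k=0\ (k\ne0)}\\
&\phantom{:}=e^{\pi a\xi}\,r^{a^2/2}\,a^{|\alpha|}\big(u^\alpha+a^{-2}P_\alpha\big).
\end{align*}
Here $P_\alpha$ is a homogeneous polynomial of weight $w(\alpha)$, whose
coefficients are polynomials in $a^{-2}$. The function $T_{\alpha,a}$ is bounded
if $a^2/2\ge w(\alpha)$.

\smallskip\noindent
\textbf{Claim.} \emph{Fix a multi-index $\beta$, a sign $\sigma$ and $a_0>0$. For
all large $\lambda$, the function $\one_{\xi=\sigma}r^\lambda u^\beta$ is a finite
linear combination of functions $T_{\alpha,a}$ with $w(\alpha)\le w(\beta)$ and
$|a|\ge a_0$.}
\smallskip

We use induction on $w(\beta)$. Let $a=\sqrt{2\lambda}$ and
$w(\alpha)=w(\beta)$. A combination of $T_{\alpha,a}$ and $T_{\alpha,-a}$ gives
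$\one_{\xi=\sigma}r^\lambda(u^\alpha+a^{-2}P_\alpha)$. A monomial of $P_\alpha$
that contains $1/r$ has smaller weight in the variables $u_k$, so the induction
hypothesis allows us to subtract its contribution. As $\alpha$ ranges over the
finitely many indices of weight $w(\beta)$, what remains is the vector
$(\one_{\xi=\sigma}r^\lambda u^\alpha)_\alpha$ multiplied by a matrix
$I+O(1/\lambda)$. This matrix is invertible for large $\lambda$, which proves the
claim.

\smallskip
\emph{Step 3: differentiating the equation.}
We use induction on $n$. Let $\nu$ be the difference of the laws of
$(O(z_i),\xi(z_i))_{i\le n}$ under two solutions. The event $O(z_i)=O(z_j)$ reads
$z_j\in O(z_i)$, and on it the $j$-th entry repeats the $i$-th. By induction the
two laws agree on this event, so $\nu$ is carried by tuples of distinct domains.

Fix $\alpha_1,\dots,\alpha_n$ of total weight $W$, and reals $a_i$ with
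$m:=\min_ia_i^2/2>W$. Using coordinates centred at $z_i$ in the $i$-th factor, we
show that
\begin{equation}\label{eq:T}
\int\prod_iT_{\alpha_i,a_i}\big(O(z_i),\xi(z_i)\big)\,d\nu=0.
\end{equation}
Let $\theta\ge0$ be a smooth radial bump supported in $\bbD$. For small $\rho$,
put $\psi_k(x)=c_k\rho^{-2-2|k|}e_{-k}(x)\theta(x/\rho)$, with $c_k$ chosen so that
$\int\psi_ke_j=\one_{j=k}$. Set
\[
\varphi_i:=\sum_{|k|\le W}t_{i,k}\,\psi_k(\cdot-z_i),\qquad
t_{i,0}=a_i,\qquad t_{i,k}\in\bbC,\ |t_{i,k}|\le\rho^{|k|}\quad(k\ne0).
\]
Then $\varphi_i$ is supported in $B_i:=\overline B(z_i,\rho)$, has integral $a_i$,
and is $O(\rho^{-2})$. All bounds in this step are deterministic and uniform in
$\rho$ and $t$. With $\Lambda(x,y)=-\log|x-y|$, define
\[
X_i:=e^{\pi(\xi,\varphi_i)+\frac12(G_U-\Lambda)(\varphi_i,\varphi_i)},\qquad
X:=\prod_iX_i\prod_{i<j}e^{G_U(\varphi_i,\varphi_j)}.
\]
By \eqref{eq:star} for $\sum_i\varphi_i$, the expectation of $X$ is the same under
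both solutions. The factors indexed by $i<j$ are $O(1)$, since $G_U\le G_D$. For
$X_i$ there are two cases.
\begin{itemize}
\item If $B_i\subset O(z_i)$, then
$X_i=\exp\big(\pi a_i\xi(z_i)+\frac12\sum_{j,k}M_{jk}t_{i,j}t_{i,k}\big)$. This is
$O(1)$ by Step~1, because $r\ge\rho$.
\item Otherwise, every point of $B_i\cap U$ is within $2\rho$ of $\partial U$, so
$G_U(\varphi_i,\varphi_i)=O(1)$ by \eqref{eq:koebe}. By scaling,
$\Lambda(\varphi_i,\varphi_i)=a_i^2\log(1/\rho)+O(1)$. Hence $X_i=O(\rho^m)$.
\end{itemize}
Let $A_\rho$ be the event that $B_i\subset O(z_i)$ for all $i$. Outside $A_\rho$ we
have $X=O(\rho^m)$. On $A_\rho$, the variable $X$ is a function of the tuple, and
equals $\prod_iX_i$ when the domains are distinct. Therefore
$\int_{A_\rho}\prod_iX_i\,d\nu=O(\rho^m)$. This integral is holomorphic in the
$t_{i,k}$, $k\ne0$, and Cauchy's estimates give
\[
\int_{A_\rho}\prod_iT_{\alpha_i,a_i}\,d\nu=O(\rho^{m-W}).
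\]
The integrand is bounded, so letting $\rho\to0$ proves \eqref{eq:T}.

\smallskip
\emph{Step 4: conclusion.}
Let $r_i$ and $v_i=(r_i^{|k|}u_{i,k})_{k\neq0}$ be the bounded coordinates of
$O(z_i)$. By \eqref{eq:T} and the claim, for any $\sigma_i$ and $\beta_i$,
\[
\int\prod_i\one_{\xi(z_i)=\sigma_i}\,r_i^{\lambda_i}v_i^{\beta_i}\,d\nu=0
\qquad\text{for all large }\lambda_1,\dots,\lambda_n.
\]
Thus the image under $(r_i)_i$ of the complex measure
$\prod_i\one_{\xi(z_i)=\sigma_i}v_i^{\beta_i}\,d\nu$ has vanishing high moments.
As the $r_i$ are positive and bounded, this image is zero by Weierstrass'
theorem. So all joint moments of the bounded variables $\xi(z_i)$, $r_i$, $v_i$
vanish under $\nu$, and $\nu=0$.
\end{proof}

\subsection{Lattice estimates}

We use the FKG inequality and the comparison of boundary conditions
\cite{Gri06}, together with the RSW estimate \cite[Theorems~3 and~4]{DST17}. The
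latter says that a rectangle of given aspect ratio has an open crossing with
probability at least $c$, whatever its size and whatever the boundary conditions
at a proportional distance from it. The same is true for dual-open crossings.

Consequently, in any discrete domain, an annulus with radii $r\ge C\delta$ and
$2r$ contains a dual-open circuit around its centre with probability at least
$c$, whatever the configuration outside the annulus. Hence
\begin{equation}\label{eq:arm}
\phi_H[\text{an open path joins $B(x,r)$ to $\partial B(x,L)$}]\le C(r/L)^c
\qquad(\delta\le r<L).
\end{equation}
This bound also holds for dual-open paths if $B(x,L)\subset H$. The next four
lemmas are proved in Section~\ref{sec:lemmas}.

\begin{lemma}[Few loops]\label{lem:few}
In any discrete domain, the expected number of loops of diameter at least $s$
that meet a given disc of radius $s$ is at most $C$.
\end{lemma}

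\begin{lemma}[No thin parts]\label{lem:fat}
Let $K$ be compact, with its $5s$-neighbourhood contained in $H$, and let
$\delta\le\eta\le s/10$. With probability at least $1-C(K,s)\eta^c$, the following
holds. For every loop $\ell$ of diameter at least $5s$ and every $p\in\ell\cap K$,
the component of $\inn(\ell)\cap B(p,4s)$ bordering $p$ contains a disc of radius
$\eta$.
\end{lemma}

\begin{lemma}[Dense obstacles]\label{lem:obstacle}
Let $R$ be an $s\times3s$ rectangle and $\delta\le\eta\le s$. Let $F$ be a
deterministic closed set that comes within $\eta$ of every point of $R$, and whose
components have diameter greater than $4s$. In any discrete domain, the
probability that an arc of a loop joins the two long sides of $R$ through the
interior of $R$ and avoids $F$ is at most $C(s/\eta)^4e^{-cs/\eta}$.
\end{lemma}

\begin{lemma}[Disconnected limits]\label{lem:open}
Suppose that $H_\delta\to U$ and that, for each $z\in U$, the component of
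$H_\delta$ containing $z$ has bounded diameter. If $\varphi$ is real, bounded,
compactly supported and zero almost everywhere outside $U$, then
$(h_{H_\delta},\varphi)$ converges in law to $\mathcal N(0,G_U(\varphi,\varphi))$.
\end{lemma}

We also need Wolff's lemma \cite[Proposition~2.2]{Pom92}. If $g$ maps $\bbD$
conformally into $B(0,L)$, $\zeta\in\partial\bbD$ and $0<t<1$, then
\begin{equation}\label{eq:wolff}
\inf_{t<t'<\sqrt t}\operatorname{length}g\big(\bbD\cap\partial B(\zeta,t')\big)
\le\frac{2\pi L}{\sqrt{\log(1/t)}}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $Q$ be the set of rational points of $D$. For $z\in Q$, let $\ell_\delta^n(z)$
be the $n$-th loop around $z$, counted from the outside, and let $\ell^n(z)$ be
its analogue for CLE(4). Steps 1 to 4 prove that these loops converge jointly.
Step 5 shows that there are no other macroscopic loops.

\medskip\noindent
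\emph{Step 1: the enclosed domains.}
Set $d_\delta(x)=\xi_\ell\dist(x,\ell)$ if $x$ is inside an outermost loop $\ell$,
and $d_\delta(x)=0$ otherwise. This function is $1$-Lipschitz and vanishes on
$D_\delta^\ext$, so it is tight for local uniform convergence. The diameter of
$\ell^1_\delta(z)$ is tight by \eqref{eq:arm}, since this loop separates $z$ from a
point of $D_\delta^\ext$ at bounded distance.

By Skorokhod's theorem, along a subsequence, we may assume the following almost
surely. First, $d_\delta$ converges locally uniformly to a function $d$. Second,
each $\ell^1_\delta(z)$ stays bounded. Third, for each compact $K\subset D$ and each
small rational $s$, the conclusion of Lemma~\ref{lem:fat} holds for all small
$\delta$ with some random $\eta>0$. For the last point, use a countable exhaustion
of $D$, and note that the inverse of the best $\eta$ is tight.

Put $U=\{x\in D:d(x)\ne0\}$ and $\xi=\sgn d$. Then $D_\delta^*\to U$, where
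$D_\delta^*$ is the domain in the Markov property. An open circuit around
$B(x,\eta)$ forces $|d_\delta(x)|\ge\eta$, so the dual form of \eqref{eq:arm} gives
$\bbP[x\in U]=1$ for each $x\in D$. Hence $(U,\xi)$ is a signed open set, and
$D\setminus U$ has zero area almost surely. For real $\varphi\in C_c^\infty(D)$,
the Markov property gives
\[
\bbE\,e^{i(h_{D_\delta},\varphi)}
=\bbE\Big[e^{i\pi(\sgn d_\delta,\varphi)}\,
\bbE\big[e^{i(h_{D_\delta^*},\varphi)}\,\big|\,D_\delta^*\big]\Big].
\]
Apply Theorem~\ref{thm:gff} on the left, and Lemma~\ref{lem:open} with dominated
convergence on the right. The result is \eqref{eq:star} for $i\varphi$. By
Proposition~\ref{prop:unique}, $(O(z),\xi(z))_{z\in Q}$ has the same law as for
CLE(4) with independent fair signs.

\medskip\noindent
\emph{Step 2: each loop encloses a single domain.}
For $z,z'\in Q$,
\[
\bbP[\ell_\delta^1(z)=\ell_\delta^1(z')]
=\bbE[\sgn d_\delta(z)\,\sgn d_\delta(z')]
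\longrightarrow\bbE[\xi(z)\xi(z')]=\bbP[O(z)=O(z')].
\]
Moreover, $O(z)=O(z')$ implies $\ell_\delta^1(z)=\ell_\delta^1(z')$ for small
$\delta$. The indicators of the two events therefore differ by $o(1)$ in $L^1$.
Along a further subsequence, almost surely, for all $z,z'\in Q$,
\begin{equation}\label{eq:single}
O(z)\ne O(z')\quad\Longrightarrow\quad
\ell_\delta^1(z)\ne\ell_\delta^1(z')\ \text{ for small }\delta.
\end{equation}

\medskip\noindent
\emph{Step 3: from domains to curves.}
Fix $z\in Q$, and write $O=O(z)$ and $\ell_\delta=\ell_\delta^1(z)$. By Step~1, $O$
is a Jordan domain with compact closure in $D$. Let $g_\delta$ and $g$ be the
conformal maps from $\bbD$ onto $\inn(\ell_\delta)$ and $O$ that send $0$ to $z$
with positive derivative. They extend to homeomorphisms of the closures, and
$g_\delta\to g$ locally uniformly in $\bbD$ by the kernel theorem. We show that
the convergence is uniform on $\partial\bbD$.

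Take a rational $s<\dist(O,\partial D)/20$. Let $\eta$ be given by Step~1 for the
closed $6s$-neighbourhood of $O$, and let $O_\eta$ be the compact set
$\{y\in O:|d(y)|\ge\eta/2\}$. For small $\delta$,
\begin{equation}\label{eq:deep}
B(y,\eta)\subset\inn(\ell_\delta)\ \text{ and }\ \dist(y,O)\le10s
\quad\Longrightarrow\quad y\in O_\eta.
\end{equation}
Indeed, a limit of such points has $|d|\ge\eta$, so it lies in $U$. It lies in
$O$ by \eqref{eq:single}, applied to a nearby rational point.

Choose $t$ so small that $O_\eta\subset g(B(0,1-2\sqrt t))$ and that the bound in
\eqref{eq:wolff} is less than $s$ for all the $g_\delta$. For small $\delta$,
\[
O_\eta\subset g_\delta\big(B(0,1-\sqrt t)\big)
\qquad\text{and}\qquad g_\delta\big(B(0,1-t)\big)\subset O.
\]
Given $\zeta\in\partial\bbD$, pick $t'\in(t,\sqrt t)$ such that the crosscut
$g_\delta(\bbD\cap\partial B(\zeta,t'))$ has length less than $s$. It contains the
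point $x=g_\delta((1-t')\zeta)$ of $O$. Together with an arc of $\ell_\delta$, it
bounds the set $V=g_\delta(\bbD\cap B(\zeta,t'))$, which is disjoint from $O_\eta$.

Suppose that this arc contains a point $p$ with $|p-x|=6s$. Then $B(p,4s)$ misses
the crosscut, so Lemma~\ref{lem:fat} provides a disc of radius $\eta$ in
$V\cap B(p,4s)$. Its centre is in $O_\eta$ by \eqref{eq:deep}, a contradiction.
Hence $V\subset B(x,6s)$, and
\[
|g_\delta(\zeta)-g_\delta((1-t)\zeta)|\le12s
\qquad\text{for all }\zeta\in\partial\bbD.
\]
Letting $\delta$, then $t$, then $s$ tend to zero gives $g_\delta\to g$ uniformly
on $\partial\bbD$. Since the subsequence was arbitrary,
$(\ell_\delta^1(z))_{z\in Q}$ converges in law to $(\ell^1(z))_{z\in Q}$.

\medskip\noindent
\emph{Step 4: nested loops.}
Condition on the outermost loops. The component of $D_\delta^*$ containing $z$
converges to $O(z)$. By \eqref{eq:single}, for small $\delta$, two given points of
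$Q$ are in the same component if and only if they are in the same component of
$U$. The components carry independent free measures on the dual lattice.
Induction on $n$, for all approximating sequences at once, now shows that
$(\ell_\delta^n(z))_{n\ge1,z\in Q}$ converges in law to $(\ell^n(z))_{n\ge1,z\in Q}$.
Couple the models so that each of these loops converges almost surely.

Every CLE(4) loop is some $\ell^n(z)$. By Lemma~\ref{lem:few} and Fatou's lemma,
only finitely many of them with diameter above a given threshold meet a given
disc. In particular, the diameter of $\ell^n(z)$ tends to zero as $n\to\infty$.

\medskip\noindent
\emph{Step 5: no other loops.}
Call a discrete loop \emph{retained} if it is contained in $D$, or if
\eqref{eq:H} holds. Fix $\eps>0$, and call a loop in $B(0,1/\eps)$ \emph{large} if
its diameter is at least $\eps/4$. Below, ``likely'' means that the probability
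is as close to one as we wish for small $\delta$, once the auxiliary sets and
constants are suitably chosen.

Fix $s\le\eps/20$ such that $D$ contains a disc of radius $5s$. Every large loop
crosses, in the short direction, one of finitely many $s\times3s$ rectangles.
Given $\eta$, choose a connected compact $K\subset D$ of diameter greater than
$4s$ such that $K\cup\partial D$ comes within $\eta/2$ of every point of $D$ in a
neighbourhood of these rectangles. Apply Lemma~\ref{lem:obstacle} with
$F=K\cup(\bbC\setminus D)$ or, under \eqref{eq:H}, with $F=K\cup D_\delta^\ext$. In
both cases $F$ is dense enough for small $\delta$, and retained loops avoid
$F\setminus K$. Taking $\eta$ small, it is likely that every large retained loop
meets $K$.

By Lemma~\ref{lem:fat}, applied to this $K$ at a smaller scale, it is likely that
each of these loops surrounds a point of a fixed finite set $Z\subset Q$. Loops
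around a point of $Z$ meet any disc that contains $Z$ and a point of
$D_\delta^\ext$. By Lemma~\ref{lem:few}, the number of those with diameter at least
$\eps/4$ is tight. So it is likely that every large retained loop is some
$\ell_\delta^n(z)$ with $z\in Z$ and $n\le N$, and hence is within $\eps$ of
$\ell^n(z)$. Conversely, each of the finitely many large CLE(4) loops is a limit
of discrete loops contained in $D$.

Finally, take a finite set $Z'\subset Q$ that is $\eps/8$-dense in
$D\cap B(0,1+1/\eps)$. For a suitable $n$, it is likely that all $\ell^n(z)$ with
$z\in Z'$ have diameter below $\eps/8$. Any retained or CLE(4) loop in
$B(0,1/\eps)$ that is not large is then within $\eps$ of both $\ell^n(z)$ and
$\ell^n_\delta(z)$ for some $z\in Z'$. The two families are thus $\eps$-close with
probability tending to one. \qed

\section{Proof of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
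The claim is clear for $s\le C\delta$. Otherwise, cover the disc by boundedly many
discs $B(x,s/20)$. It suffices to count the loops that join $B(x,s/20)$ to
$\partial B(x,s/3)$. Let $A$ be the annulus around $x$ with radii $s/10$ and $s/5$.
If there are $n$ such loops, then at least $n/2$ clusters of $\omega|_A$ cross $A$.
Indeed, each loop has a crossing arc with an open path alongside, and each sector
between these arcs borders at most two of them.

Reveal one at a time the clusters of $\omega|_A$ that meet the inner boundary.
Revealed clusters are bordered in $A$ by closed edges, so the unrevealed edges
are dominated by the wired measure on $A$. Hence, at every stage, a further
crossing cluster exists with probability at most $1-c$. Their number has a
geometric tail.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fat}]
We use the classical lowest-crossing argument, as in \cite{Kes87}. Let
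$R=[0,s]\times[0,3s]$, and suppose that $R^+=[0,s]\times[-s,4s]$ lies in $H$. We
claim that, with probability at least $1-C(\eta/s)^c$, every cluster of
$\omega|_R$ crossing $R$ from left to right is touched by a closed disc of radius
$\eta$ that meets no loop of diameter at least $s$.

Let $\gamma_k$ be the lowest open crossing in the $k$-th such cluster from the
bottom. It is determined by the edges of $R$ on or below it. Condition on these
edges, and let $E$ be the set of edges of $R^+$ above $\gamma_k$. The vertices
shared by $E$ and the rest of $R^+$ lie on the open path $\gamma_k$, so they are
already wired together. Hence the conditional law on $E$ dominates the
restriction of $\phi_{R^+}$ to $E$. This has two consequences.

First, by RSW in $[s/3,2s/3]\times[0,3s]$, an open path in $R$ joins $\gamma_k$ to
the top of $R$ with conditional probability at least $c$. In that case there is
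no further crossing cluster. So $\gamma_k$ exists with probability at most
$(1-c)^{k-1}$.

Second, slide a closed disc of radius $\eta$ down the line $\{s/2\}\times\mathbb R$
until it touches $\gamma_k$, and let $y$ be its centre. A loop of diameter at
least $s$ that meets this disc has an arc from the disc to $\partial B(y,s/3)$,
which stays above $\gamma_k$. The dual-open path along this arc only crosses edges
of $E$. By domination and the dual form of \eqref{eq:arm}, such a path exists with
conditional probability at most $C(\eta/s)^c$. Summing over $k$ proves the claim.
The same proof applies to dual clusters and to translates and quarter-turns of
$R$.

Now cover $K$ by finitely many discs $B(x,s/4)$ with $x\in K$. Around each $x$,
consider the concentric squares of sides $s$ and $3s$. The region between them is
a union of four $s\times3s$ rectangles. Assume that the claim holds in all these
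rectangles, for primal and dual clusters. Let $\ell$ have diameter at least $5s$
and contain a point $p\in B(x,s/4)$. Follow the open or dual-open path on the
inner side of $\ell$, from $p$ until it leaves the larger square. It crosses one
of the four rectangles. This path, its cluster in that rectangle, and the disc
given by the claim form a connected subset of $B(p,4s)$ that avoids $\ell$. The
disc therefore lies in the required component.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:obstacle}]
Let $R=[0,s]\times[0,3s]$, and assume that $s/\eta$ is large. Take $m\ge cs/\eta$
vertical lines, at distance at least $100\eta$ from each other and from the long
sides of $R$. Within distance $\eta$ of each line, mark a chain of $O(s/\eta)$
points of $R$, consecutive ones being at most $3\eta$ apart. Choose the first on
the bottom side, the last on the top side, and all others in $F$. There are
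$M\le C(s/\eta)^2$ marked points.

For each marked point $x\in F$, the component of $x$ in $F\cap R$ contains a point
$b(x)\in\partial R$, because the components of $F$ do not fit inside $R$. For the
ends of the chains, set $b(x)=x$.

An arc as in the statement splits $R$ into an upper and a lower part, and $x$ is
in the same part as $b(x)$. The points $b(x)$ in the upper part form an interval
for the cyclic order on $\partial R$. So all possible arcs induce at most $M^2$
different partitions of the marked points.

Fix one such partition. In each chain, choose two consecutive points $x,x'$ that
it separates. Any arc inducing the partition meets the segment $[x,x']$, so the
open path along it crosses the annulus around $x$ with radii $4\eta$ and $40\eta$.
These $m$ annuli are disjoint, and all are crossed with probability at most
$(1-c)^m$. A union bound over the partitions concludes the proof.
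\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:open}]
Let $B$ be a disc of radius $L$ that contains the support of $\varphi$ and meets
every $H_\delta^\ext$. For $x,y\in B$, the quantity
$\pi^{-2}\bbE[h_{H_\delta}(x)h_{H_\delta}(y)]$ is the expected number of loops
surrounding both points. Such loops have diameter at least $|x-y|$ and meet $B$.
Applying Lemma~\ref{lem:few} at each dyadic scale between $|x-y|$ and $L$ bounds
this quantity by $C\log(4L/|x-y|)$. By this bound and \eqref{eq:koebe}, we may
approximate $\varphi$ and assume that $\varphi\in C_c^\infty(U)$.

The support of $\varphi$ then meets finitely many components $O_1,\dots,O_m$ of
$U$. Pick $z_i\in O_i$. If the $z_i$ are in distinct components of $H_\delta$, the
lemma follows from Theorem~\ref{thm:gff} and independence. We reduce to this
case.

Suppose that $z_i$ and $z_j$ share a component. Let $g_\delta$ map $\bbD$
conformally onto the interior of the medial loop enclosing this component, with
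$g_\delta(0)=z_i$. Since $z_j\notin O_i$, the kernel theorem shows that
$t=1-|g_\delta^{-1}(z_j)|$ tends to zero. Apply \eqref{eq:wolff} at the point of
$\partial\bbD$ closest to $g_\delta^{-1}(z_j)$. This gives a crosscut of length
$o(1)$ that separates $z_i$ from $z_j$. Enclose it in a lattice square of side
$o(1)$ that meets $H_\delta^\ext$.

Do this for every such pair. Then reveal all clusters that meet the squares, and
delete their vertices. By \eqref{eq:arm}, these clusters have diameter $o(1)$ with
probability tending to one. In that case their loops do not contribute to
$(h_{H_\delta},\varphi)$. The remaining graph carries the free measure. It is a
discrete domain, since everything deleted is connected to $H_\delta^\ext$ through
the squares. Its components containing $z_1,\dots,z_m$ are distinct and converge
to $O_1,\dots,O_m$, as required.
\end{proof}

\paragraph{AI use statement.}
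The arguments and the text of this paper were produced by an AI system.

\end{document}
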